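\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{The shape of invasion fronts\\ in kinetic reaction-transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the set of velocities shapes the invasion front of a population that moves by a velocity-jump process and grows logistically. At the ballistic scale we give a complete classification: in every dimension and for every growth rate, the invasion shapes are exactly the convex bodies of class $C^{1,1}$ with the origin in their interior. Flat faces appear above an explicit growth rate, and are homothetic to faces of the convex hull of the velocity set. We then locate the front behind these faces, where the non-convexity and the topology of the velocity set become visible. When the velocity distribution vanishes like a power, we find the front up to a bounded error. The coefficient of its logarithmic delay jumps with the number of velocities required in Carath\'eodory's theorem. When the distribution vanishes exponentially, the delay is an explicit power of time. As a consequence, the leading part of a front can reproduce any compact subset of a hyperplane, and the invaded region can stay at distance $t^\alpha$ from every convex set, for any $\alpha<1$.
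\end{abstract}
\noindent{\bf AMS Class. No:} 35Q92, 35B40, 45K05, 52A20, 60F10

\section{Introduction}

\subsection*{The model.}

Let $r>0$. We consider the equation
\begin{equation}\label{eq:main}
\partial_t f+v\cdot\nabla_x f=M(v)\rho-f+r\rho\,(M(v)-f),\qquad \rho(t,x)=\int_V f(t,x,v)\,dv,
\end{equation}
for $(t,x,v)\in\R_+\times\R^n\times V$. Individuals travel in straight lines, draw a new velocity from $M$ at rate one, and reproduce subject to local competition. Our standing assumption is
\begin{itemize}
\item[{\bf(H1)}] $M\in L^1(\R^n)$ is a probability density with mean zero, and its support $V$ is compact.
\end{itemize}
The initial datum $f_0$ is a Borel function with $0\le f_0\le M$, which vanishes for $|x|>R_0$ and is not zero almost everywhere. Solutions are understood along characteristics. We write $\av{g}=\int gM\,dv$, $\mu(p)=\max_{v\in V}p\cdot v$ and $v_{max}=\max_{v\in V}|v|$.

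Define
\[
H(p)=\inf\Big\{h>\mu(p)-1:\ \Big\langle\frac{1+r}{1+h-p\cdot v}\Big\rangle\le1\Big\},\qquad c^*(e)=\inf_{\lambda>0}\frac{H(\lambda e)}{\lambda},
\]
and the \emph{invasion shape}
\[
W=\{w\in\R^n:\ w\cdot e\le c^*(e)\text{ for all }e\in\Sph\}.
\]
Bouin and Caillerie \cite[Proposition 1.6]{BC} proved that
\begin{equation}\label{eq:BC}
\lim_{t\to\infty}\rho(t,tw)=1\ \text{ if }w\in\operatorname{int}W,\qquad \lim_{t\to\infty}\rho(t,tw)=0\ \text{ if }w\notin W.
\end{equation}
They asked how the geometry of $V$, in particular its convexity and its topology, affects the shape of the front and its speed. This question is the subject of the present paper.

\subsection*{Earlier works and related topics}

Travelling waves for \eqref{eq:main} were constructed near the diffusive regime in \cite{CHS}, in dimension one in \cite{BCN}, and in any dimension in \cite{BC}. The Hamilton-Jacobi approach behind \eqref{eq:BC} was developed in \cite{Bouin,Caillerie,BC}. A main finding of \cite{BC} is that the infimum defining $c^*(e)$ may be attained at a corner of $H$. Mori, Le Doussal, Majumdar and Schehr \cite{MLMS} found a related transition for a single run-and-tumble particle, and explained it by the appearance of one macroscopic run.

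Invasion shapes are given by Freidlin-G\"artner formulas in many models \cite{Rossi}, but such a formula does not say which convex sets occur. H\"aggstr\"om and Meester \cite{HM} answered this question for stationary first passage percolation, where all symmetric convex bodies do. For Fisher-KPP equations with a convolution kernel, the recent preprint \cite{NL} finds direction-dependent thresholds for the growth rate, and proves that the shape is smooth and strictly convex below the smallest of them.

At the next order, the front of the Fisher-KPP equation lags by $\frac{n+2}{2\lambda}\ln t$, where $\lambda$ is its decay rate, and stays at a bounded distance from a sphere \cite{Bramson,Gartner,RRR}. Shabani \cite{Shabani} obtained the logarithmic lag in periodic media, and a model with two velocities is discussed in \cite{LM}. Larger delays are known for branching random walks on the line outside the boundary case. They are due to Barral, Hu and Madaule \cite{BHM} for polynomial tails, and to Chen and Hou \cite{CH} for stretched exponential tails of exponent less than $1/2$. In these works the extremal particles make exactly one large jump. They are the closest antecedents of Theorems \ref{thm:log} and \ref{thm:power}, and we borrow this picture from them. The principle that a large deviation of a heavy-tailed walk is realized by the cheapest family of several jumps is also known, see \cite{RBZ} and, for stretched exponential vectors, \cite{GPT}.

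\subsection*{The invasion shapes}

A convex body is of class $C^{1,1}$ if it is the sum of a compact convex set and a closed ball of positive radius. For $n\ge2$, this is equivalent to having a Lipschitz outer normal.

\begin{thm}\label{thm:class}
Fix $n\ge1$ and $r>0$. A subset of $\R^n$ is the invasion shape of \eqref{eq:main} for some $M$ satisfying (H1) if and only if it is a convex body of class $C^{1,1}$ containing the origin in its interior.
\end{thm}

Thus $W$ never has corners, even if $V$ is a polytope, and this regularity is the only constraint. The proof shows that each shape is obtained with a continuous $M$, and that $V$ can be taken convex or disconnected at will. The topology of $V$ therefore cannot be read from $W$.

To describe the dependence on $V$, fix $e\in\Sph$ and set
\[
s(v)=\mu(e)-e\cdot v,\qquad F=\{v\in V:\ s(v)=0\},\qquad r_c(e)=\frac{\av{s^{-2}}}{\av{s^{-1}}^2}-1,
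\]
with $r_c(e)=+\infty$ if $\av{s^{-2}}=+\infty$. We call $F$ the \emph{contact set}. It need not be convex. By \cite[Remark 3.1]{BC}, the inequality $r>r_c(e)$ is the condition for $c^*(e)$ to be attained at a corner with negative left derivative. The next theorem gives its geometric meaning.

\begin{thm}\label{thm:faces}
Assume (H1). Then $c^*$ is the support function of $W$, and
\begin{equation}\label{eq:W}
W=\Big\{\av{v\psi^2}+(1-\av{\psi^2})\,a\ :\ \psi\ge0,\ \av{\psi^2}\le1,\ \av{\psi}\ge(1+r)^{-1/2},\ a\in\conv V\Big\}.
\end{equation}
In particular $\frac r{1+r}\conv V\subset W\subset\conv V$. If $r<r_c(e)$, the face of $W$ with outer normal $e$ is a point. If $r\ge r_c(e)$, then $c^*(e)=\mu(e)-1/\lambda$, and this face consists of the points
\[
w(a)=(1-\theta)w_e+\theta a,\qquad a\in\conv F,
\]
where
\begin{equation}\label{eq:param}
\lambda=(1+r)\av{s^{-1}},\qquad\theta=\frac{r-r_c(e)}{1+r},\qquad w_e=\frac{\av{vs^{-2}}}{\av{s^{-2}}}.
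\end{equation}
\end{thm}

\subsection*{The relief of the front}

Suppose now that $r>r_c(e)$. By Theorem \ref{thm:faces}, this covers every face of $W$ that is not a point. The face only remembers $\conv F$, but we shall see that the actual front remembers $F$.

Here is the formal reason. A lineage that reaches $tw(a)$ at time $t$ spends a time $(1-\theta)t$ in short runs of mean velocity $w_e$. It spends the remaining time in a few macroscopic runs, whose velocities are close to $F$ and average to $a$. Each macroscopic run has an additional subexponential cost, which the Hamilton-Jacobi limit does not see. One run is enough if $a\in F$, whereas several are needed if $a$ lies in a hole of $F$. The front should therefore sag above the holes.

For $\eps\in(0,1/2)$, we measure the passage of the front at $x$ by the two times
\[
t^-_\eps(x)=\inf\{t:\ \rho(t,x)\ge\eps\}\ \le\ t^+_\eps(x)=\sup\{t:\ \rho(t,x)\le1-\eps\}.
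\]
We first consider distributions that vanish like a power near $F$.
\begin{itemize}
\item[{\bf(H2)}] There are $\gamma>1$, $s_0>0$, a probability measure $m$ with support $F$, and a Borel map $\Pi:V\to F$ with $|v-\Pi v|\le C\sqrt{s(v)}$, such that the image of $M\one_{s<s_0}dv$ under $v\mapsto(s(v),\Pi v)$ lies between two positive multiples of $s^\gamma ds\otimes m$ on $(0,s_0)\times F$.
\end{itemize}
Let $F_j$ be the compact set of convex combinations of $j$ points of $F$, with $F_0=\emptyset$. The \emph{Carath\'eodory number} of $a\in\conv F$ is
\[
k(a)=\min\{j:\ a\in F_j\}\in\{1,\dots,n\}.
\]
Let $m_j$ be the law of $\sum_{l\le j}p_lb_l$, where $p$ is uniform on the simplex, each $b_l$ has law $m$, and all these variables are independent.

\begin{defi}\label{def:dim}
A point $a\in\conv F$ with $k(a)=k$ has \emph{dimension} $d\geq0$ if it has a neighbourhood $\mathcal U$ such that, for $0<h\le1$,
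\[
m_j(B(b,h))\le C_jh^d\quad(b\in\mathcal U,\ j\ge k),\qquad m_k(B(b,h))\ge ch^d\quad(b\in\mathcal U\cap F_k).
\]
\end{defi}

In the examples of Section \ref{sec:ex}, $d$ is simply the dimension of $F_k$ near $a$.

\begin{thm}\label{thm:log}
Assume (H1), (H2) and $r>r_c(e)$. Let $a\in\conv F$ have Carath\'eodory number $k$ and dimension $d$. If $\gamma\le2$, assume also that $F_k$ is a neighbourhood of $a$ in the affine hull of $F$. Then, for every $\eps\in(0,1/2)$, as $R\to\infty$,
\[
t^\pm_\eps\big(Rw(a)\big)=R+\frac{\kappa}{\lambda c^*(e)}\ln R+O(1),\qquad\kappa=\frac{n+3+d}{2}+k(\gamma-1).
\]
\end{thm}

In other words, along the ray through $w(a)$ the front is at $x\cdot e=c^*(e)t-\frac\kappa\lambda\ln t+O(1)$. For the solid torus of velocities of Example \ref{ex:torus}, the face of $W$ is a disc, with $\kappa=5$ on its rim and $\kappa=7$ inside. The front has a crater of depth $\frac2\lambda\ln t$.

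The relief is much deeper for smooth bump functions. Assume instead that
\begin{itemize}
\item[{\bf(H3)}] There are $\beta,\nu>0$ such that, as $h\to0$, both $\ln\int_{\{s<h\}}M$ and $\ln\int_{B(b,h)}M$, for every $b\in F$, are equivalent to $-\beta h^{-\nu}$.
\end{itemize}
Set
\[
\alpha=\frac\nu{1+\nu},\qquad\Lambda=\min_{y>0}(\beta y^{-\nu}+\lambda y),\qquad\Psi(a)=\min\Big\{\sum_lp_l^\alpha:\ a=\sum_lp_lb_l\Big\},
\]
where the last minimum is over finite convex combinations of points $b_l\in F$.

\begin{thm}\label{thm:power}
Assume (H1), (H3) and $r>r_c(e)$. For every $a\in\conv F$ and $\eps\in(0,1/2)$, as $R\to\infty$,
\[
t^\pm_\eps\big(Rw(a)\big)=R+\frac{\Lambda\theta^\alpha\Psi(a)+o(1)}{\lambda c^*(e)}\,R^\alpha .
\]
\end{thm}

We have $\Psi=1$ on $F$ and $\Psi>1$ elsewhere. The rays along which the delay is smallest thus cut out a homothetic copy of $F$ on the face of $W$. No regularity of $F$ is required.

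\begin{cor}\label{cor}
Let $n\ge2$, $\alpha\in(0,1)$, and let $K$ be any nonempty compact subset of a hyperplane. There are $M\in C_c^\infty(\R^n)$ and $e$ satisfying (H1) and (H3) with exponent $\alpha$, for which $F$ is a translate of $K$. If $K$ is not convex and $r>r_c(e)$, then for large $t$ the set $\{\rho(t,\cdot)\ge1/2\}$ is at Hausdorff distance at least $ct^\alpha$ from every convex set.
\end{cor}

We do not study the delay in the directions where $r\le r_c(e)$.

Section \ref{sec:shapes} contains the proofs of Theorems \ref{thm:class} and \ref{thm:faces}. Section \ref{sec:relief} contains those of Theorems \ref{thm:log} and \ref{thm:power} and of Corollary \ref{cor}, followed by examples. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{The invasion shapes}\label{sec:shapes}

\subsection{Proof of Theorem \ref{thm:faces}: the faces}

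Formula \eqref{eq:W} is suggested by the Donsker-Varadhan rate function \cite{DV} of the velocity process. We prove it directly. Fix $e$, and for $q\ge\mu(e)$ let
\[
A(q)=\big\langle(q-e\cdot v)^{-1}\big\rangle^{-1}.
\]
This function is continuous, and $0\le A(q)\le q$ by Jensen's inequality. Put $h=\lambda q-1$ in the definition of $H(\lambda e)$. The constraints become $q>\mu(e)$ and $1/\lambda\le A(q)/(1+r)$, while $h/\lambda=q-1/\lambda$. Hence
\begin{equation}\label{eq:cstar}
c^*(e)=\inf_{q\ge\mu(e)}\Big(q-\frac{A(q)}{1+r}\Big).
\end{equation}

\medskip\noindent{\bf\# Step 1: the right-hand side $W'$ of \eqref{eq:W} is convex and compact.}
Convexity follows by averaging the functions $\psi^2$, since the square root is concave. Clearly $W'\subset\conv V$. Let $w_j\in W'$ converge to $w$. We may assume that the corresponding $\psi_j$ converge weakly in $L^2(M\,dv)$ to some $\psi$, which satisfies the constraints. For every $p$ we have $\mu(p)-p\cdot w_j\ge\av{(\mu(p)-p\cdot v)\psi_j^2}$. By weak lower semicontinuity,
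\[
p\cdot\big(w-\av{v\psi^2}\big)\le(1-\av{\psi^2})\,\mu(p)\qquad\text{for all }p.
\]
This means that $w-\av{v\psi^2}\in(1-\av{\psi^2})\conv V$, so $w\in W'$.

\medskip\noindent{\bf\# Step 2: choice of $q$.}
When $A(q)>0$, set $g=A(q)/(q-e\cdot v)$. Then $\av g=1$, and for every $\delta>0$,
\begin{equation}\label{eq:slab}
1\le\av{g^2}^{1/2}\av{\one_{s\le\delta}}^{1/2}+A(q)/\delta .
\end{equation}
The quantity $\av{g^2}$ is continuous in $q>\mu(e)$ and tends to $1$ as $q\to\infty$. As $q\downarrow\mu(e)$, it tends to $1+r_c(e)$. This follows from monotone convergence if $\av{s^{-1}}<\infty$. Otherwise $A(q)\to0$, and \eqref{eq:slab} with $\delta$ arbitrarily small gives $\av{g^2}\to\infty$.

If $r<r_c(e)$, we can therefore choose $q_e>\mu(e)$ such that $\av{g^2}=1+r$. If $r\ge r_c(e)$, we choose $q_e=\mu(e)$, for which $\av{g^2}=1+r_c(e)$. Let $g_e$ be the corresponding function $g$.

\medskip\noindent{\bf\# Step 3: conclusion.}
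For $w\in W'$ and $q\ge\mu(e)$, the Cauchy-Schwarz inequality gives
\[
q-e\cdot w=\av{(q-e\cdot v)\psi^2}+(1-\av{\psi^2})(q-e\cdot a)\ge A(q)\av\psi^2\ge\frac{A(q)}{1+r}.
\]
So $e\cdot w\le c^*(e)$ by \eqref{eq:cstar}. For $q=q_e$, equality holds throughout if and only if
\[
\psi=\frac{g_e}{\sqrt{1+r}}\qquad\text{and}\qquad(1-\av{\psi^2})(q_e-e\cdot a)=0.
\]
This $\psi$ is admissible. If $r<r_c(e)$, then $\av{\psi^2}=1$ and we obtain a single point. If $r\ge r_c(e)$, then $\av{\psi^2}=1-\theta$ and we obtain the points $w(a)$, $a\in\conv F$. In both cases,
\[
\max_{w\in W'}e\cdot w=q_e-\frac{A(q_e)}{1+r}=c^*(e).
\]
Hence $W'=W$. The constant $\psi=(1+r)^{-1/2}$ gives $\frac r{1+r}\conv V\subset W$.\qed

\subsection{Proof of Theorem \ref{thm:class}: the condition is necessary}

By (H1), the origin is interior to $\conv V$, hence to $W$. The following bounds are uniform in $e$. First, $\frac r{1+r}q_e\le c^*(e)\le v_{max}$, so that $A(q_e)\le q_e\le C$. Next, $\av{\one_{s\le\delta}}\to0$ uniformly in $e$ as $\delta\to0$, because $M$ is integrable and $V$ is bounded. Since $\av{g_e^2}\le1+r$, inequality \eqref{eq:slab} gives $A(q_e)\ge c$. Thus $g_e\ge c$.

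Let $w\in\partial W$ have outer normal $e$. It is represented in \eqref{eq:W} by $\psi=g_e/\sqrt{1+r}$ and some $a$. The matrix $\Sigma=\av{v\otimes v}$ is invertible. For $|\xi|\le c$, set
\[
\tilde\psi=\big(\psi^2+v\cdot\Sigma^{-1}\xi\big)^{1/2}.
\]
Then $\av{\tilde\psi^2}=\av{\psi^2}$ and $\av{v\tilde\psi^2}=\av{v\psi^2}+\xi$. Since $\psi\ge c$ and $1/\psi$ is affine in $v$, Taylor's formula gives
\[
\av{\tilde\psi}\ge\av\psi+\Big\langle\frac{v\cdot\Sigma^{-1}\xi}{2\psi}\Big\rangle-C|\xi|^2=\av\psi-\frac{\sqrt{1+r}}{2A(q_e)}\,e\cdot\xi-C|\xi|^2 .
\]
Therefore $w+\xi\in W$ whenever $|\xi|\le c$ and $-e\cdot\xi\ge C|\xi|^2$. It follows that $\overline B(w-Re,R)\subset W$ for some $R>0$ independent of $w$. The set $W_0=\{y:\overline B(y,R)\subset W\}$ is compact and convex. The sum $W_0+\overline B(0,R)$ is a convex subset of $W$ containing $\partial W$, so it equals $W$.\qed

\subsection{Proof of Theorem \ref{thm:class}: the condition is sufficient}

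Let $h_0$ be the support function of the given body. There are $R,\varrho>0$ such that $h_0-R|\cdot|$ is sublinear and $h_0\ge2\varrho$ on $\Sph$. We look for a distribution with $r_c(e)\le r$ in every direction, so that $c^*$ is explicit. We find the support function of its velocity set as a fixed point in
\[
\mathcal C=\Big\{h\text{ sublinear}:\ \varrho\le h\le\tfrac{1+r}r\max_{\Sph}h_0\ \text{ on }\Sph\Big\},
\]
which is a compact convex subset of $C(\Sph)$. Below, constants do not depend on $h\in\mathcal C$ or on the small parameter $\delta$.

\medskip\noindent{\bf\# Step 1: a family of distributions.}
Fix a continuous $\omega:\R^n\to[0,1]$ that is positive outside $B(0,\varrho/2)$. Let $\phi_\delta$ be an even continuous probability density supported in $B(0,\delta)$. For $h\in\mathcal C$, set
\[
s_e(v)=h(e)-e\cdot v,\qquad d_h=\min_{e\in\Sph}(s_e)_+,\qquad M_h=\delta\omega d_h^4+\Big(1-\delta\int\omega d_h^4\Big)\phi_\delta(\cdot-b_h),
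\]
where $b_h=O(\delta)$ is chosen so that $M_h$ has mean zero. For small $\delta$, the function $M_h$ satisfies (H1), and the support function of its support is $h$. Brackets and $L^2$ norms now refer to $M_h\,dv$. By construction,
\begin{equation}\label{eq:small}
\av{|v|^2d_h^{-4}}\le C\delta .
\end{equation}
Define, on $\Sph$ and then by homogeneity,
\[
A_h(e)=\av{s_e^{-1}}^{-1},\qquad D_h=A_h-h,\qquad\mathcal Th=\frac{(1+r)h_0+D_h}r .
\]
Since $d_h^4/s_e\le d_h^3$ where $d_h>0$, dominated convergence shows that $A_h(e)$ is jointly continuous in $(h,e)$. So $\mathcal T:\mathcal C\to C(\Sph)$ is continuous.

\medskip\noindent{\bf\# Step 2: $\mathcal T$ maps $\mathcal C$ into itself.}
Let $\chi_e=e\cdot v/s_e=h(e)/s_e-1$. Then $\av{\chi_e}\ge0$ by Jensen's inequality. From \eqref{eq:small} we get $\|\chi_e\|\le C\sqrt\delta$ and $\|\chi_e-\chi_{e'}\|\le C\sqrt\delta\,|e-e'|$. Now
\[
A_h(e)=\frac{h(e)}{1+\av{\chi_e}},\qquad g_e:=\frac{A_h(e)}{s_e}=\frac{1+\chi_e}{1+\av{\chi_e}} .
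\]
Consequently, for unit vectors $e,e'$,
\begin{equation}\label{eq:three}
-C\sqrt\delta\le D_h(e)\le0,\qquad r_c(e)=\|g_e-1\|^2\le C\delta,\qquad\|g_e-g_{e'}\|^2\le C\delta|e-e'|^2 .
\end{equation}
The first estimate shows that $\mathcal Th$ satisfies the bounds defining $\mathcal C$ when $\delta$ is small.

To prove sublinearity we use the identity
\[
\av{s_{e'}g_e^2}=A_h(e')+\av{s_{e'}(g_e-g_{e'})^2},
\]
which holds because $s_{e'}g_{e'}$ is constant and $\av{g_e}=\av{g_{e'}}=1$. For small $\delta$, its last term is at most $(1+r)R\,(1-e\cdot e')$ by \eqref{eq:three}. Since $\av{g_e^2}=1+r_c(e)$, we obtain
\[
D_h(e')+(1+r)R\ \ge\ r_c(e)\,h(e')-e'\cdot\av{vg_e^2}+(1+r)R\,e\cdot e',
\]
with equality when $e=e'$. For fixed $e$, the right-hand side is sublinear in $e'$, because $r_c(e)\ge0$. Thus $D_h+(1+r)R|\cdot|$ is a supremum of sublinear functions. Adding $(1+r)(h_0-R|\cdot|)$, we see that $\mathcal Th$ is sublinear.

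\medskip\noindent{\bf\# Step 3: conclusion.}
Schauder's theorem gives $h=\mathcal Th$, that is, $h_0=h-A_h/(1+r)$. For small $\delta$ we have $r_c(e)\le r$ for all $e$, by \eqref{eq:three}. Theorem \ref{thm:faces} applied to $M_h$ then gives $c^*=h_0$. The velocity set is convex if $\omega\equiv1$, and disconnected if $\omega$ vanishes on $B(0,\varrho/4)$.\qed

\section{The relief of the front}\label{sec:relief}

In this section $r>r_c(e)$. We fix $a\in\conv F$, and write $w=w(a)$ and $c^*=c^*(e)$.

\subsection{A random walk along the characteristics}

For $z=(t,x)\in\R^{1+n}$ and $v\in\R^n$, set
\[
\hat v=(1,v),\qquad\sigma(z)=\lambda\big(\mu(e)t-e\cdot x\big),\qquad Y(z)=\sigma(z)-t=\lambda(c^*t-e\cdot x).
\]
A \emph{run} is a random vector $\zeta=\tau\hat v$, where $(\tau,v)\in\R_+\times V$ has law
\[
(1+r)M(v)e^{-\lambda s(v)\tau}\,d\tau\,dv .
\]
By \eqref{eq:param}, this is a probability measure. The vector $\zeta$ has a density on $\R^{1+n}$, and $\sigma(\zeta)=\lambda s\tau$ is exponential with mean one. Moreover
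\begin{equation}\label{eq:mean}
\zeta_*:=\E\zeta=(1-\theta)\hat w_e,\qquad\hat w=\zeta_*+\theta\hat a,\qquad\sigma(\zeta_*)=\sigma(\hat w)=1,\qquad Y(\zeta_*)=\theta,\qquad Y(\hat w)=0 .
\end{equation}
We denote by $S_j=\zeta_1+\dots+\zeta_j$ the partial sums of independent runs.

The function $u=f/M$ takes values in $[0,1]$ and solves
\begin{equation}\label{eq:u}
\partial_tu+v\cdot\nabla_xu+(1+r\rho)u=(1+r)\rho,\qquad\rho=\av u .
\end{equation}
For $t\ge0$, set $\varphi=e^{-Y}\rho$. This function vanishes unless $x\in\overline B(0,R_0)+t\conv V$. For $t<0$, set $\varphi=C_0\one_Q$, where $Q=[-1,0)\times\overline B(0,R_0+v_{max})$. Note that $\sigma\ge-C$ on the support of $\varphi$. Finally, let $\varphi_1=\varphi\one_{0\le t<1}$. It has bounded support and positive integral.

\begin{lem}\label{lem:walk}
If $C_0$ is large enough, then
\begin{align}
\varphi(z)&\le\E\,\varphi(z-\zeta)&&\text{for }t\ge0,\label{eq:sub}\\
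\varphi(z)&\ge\sum_{j\ge1}\E\big[\varphi_1(z-S_j)\,e^{-rI_j};\ \tau_j>1\big]&&\text{for }t\ge1,\label{eq:super}
\end{align}
where $I_j$ is the time integral of $\rho$ along the broken line $z,z-S_1,\dots,z-S_j$. Moreover, $\varphi$ is bounded and integrable on $\R^{1+n}$.
\end{lem}

Integrability is an effect of the saturation. It fails for the linearized equation.

\begin{proof}[{\bf Proof of Lemma \ref{lem:walk}}]
Integrate \eqref{eq:u} along characteristics, average in $v$, and multiply by $e^{-Y(z)}$. Since $Y(\tau\hat v)+\tau=\lambda s\tau$, we get
\[
\varphi(z)=\varphi_0(z)+\E\big[\varphi(z-\zeta_1)e^{-rI_1};\ \tau_1\le t\big],\qquad0\le\varphi_0(z)\le e^{\lambda R_0}\av{e^{-\lambda st}\one_{|x-tv|\le R_0}} .
\]
Considering runs with $t<\tau\le t+1$, we see that $\varphi_0(z)\le C\,\Prob(z-\zeta\in Q)$. This gives \eqref{eq:sub}. Dropping $\varphi_0$ and iterating until the time falls below $1$ gives \eqref{eq:super}.

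The function $\varphi$ is bounded on each half-space $\{t\le T\}$, and the time coordinate of $z-S_j$ decreases to $-\infty$. So \eqref{eq:sub} and optional stopping give
\begin{equation}\label{eq:stop}
\varphi(z)\le\E\,\varphi(z-S_{j_*})
\end{equation}
for every stopping time $j_*$ not later than the entrance of $z-S_j$ into $\{t<0\}$. In particular $\varphi\le C_0$.

Let $\ell(z)=Y(z)-\theta t/2$ and $\mathcal D=\{\ell>0\}\cup\{t<0\}$. Since $\rho\le1$, we have $\varphi\le Ce^{-\theta t/2}$ on $\mathcal D$. In view of its support, $\varphi$ is integrable on $\mathcal D$. Also $\ell\ge-C$ on $\mathcal D\cap\{\varphi>0\}$. For $z\notin\mathcal D$, apply \eqref{eq:stop} with the entrance time into $\mathcal D$. Integrate in $z$, set $z'=z-S_j$, and reverse the order of the runs. This yields
\[
\int_{\mathcal D^c}\varphi\le\int_{\mathcal D}\varphi(z')\sum_{j\ge1}\Prob\big(z'+S_i\notin\mathcal D,\ 1\le i\le j\big)\,dz'\le\Big(\int_{\mathcal D}\varphi\Big)\sum_{j\ge1}\Prob\Big(\max_{i\le j}\ell(S_i)\le C\Big).
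\]
By \eqref{eq:mean}, $\E\,\ell(\zeta)>0$. The first passage time of $\ell(S_j)$ above $C$ thus has finite mean, and the series converges.
\end{proof}

We shall also use a standard smoothing device. Given $\eps_1>0$, choose a Borel set $\mathcal O\subset\R^{1+n}$ of diameter at most $\eps_1$, with $\Prob(\zeta\in\mathcal O)>0$, on which the density of $\zeta$ is bounded. Let $\overline S_N$ be obtained from $S_N$ by replacing each run that falls in $\mathcal O$ with $\E[\zeta\mid\zeta\in\mathcal O]$, and let $J_N$ be the number of these runs. Then $\overline S$ is a random walk of mean step $\zeta_*$, and
\begin{equation}\label{eq:bar}
|S_N-\overline S_N|\le\eps_1N,\qquad\Prob(J_N<c_0N)\le e^{-cN},
\end{equation}
where $c_0=\Prob(\zeta\in\mathcal O)/2$. Condition on which runs fall in $\mathcal O$ and on the values of the others. Then $S_N-\overline S_N$ has density $G_{J_N}$, where $G_J$ is the $J$-th convolution power of a fixed centred, bounded, compactly supported density. For large $J$,
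\begin{equation}\label{eq:gauss}
G_J(\xi)\le CJ^{-\frac{n+1}2}e^{-c|\xi|^2/J}\ \text{ for all }\xi,\qquad G_J(\xi)\ge cJ^{-\frac{n+1}2}e^{-C|\xi|^2/J}\ \text{ for }|\xi|\le cJ .
\end{equation}
These classical bounds follow from the local limit theorem for bounded densities \cite[Theorem 19.1]{BR}. For the first, split the sum into two halves, and apply Hoeffding's inequality to the half that exceeds $|\xi|/2$. For the second, apply the local theorem on $l=\max(1,\lceil|\xi|^2/J\rceil)$ consecutive blocks, with intermediate positions in balls of radius $\sqrt{J/l}$ along $[0,\xi]$.

\medskip
Let us translate the assumptions. Under (H2), the substitution $\sigma=\lambda s\tau$ shows that on $\{s<s_0\}$ the law of $(\tau,\sigma(\zeta),\Pi v)$ is comparable to
\begin{equation}\label{eq:long}
\tau^{-\gamma-1}d\tau\ \sigma^\gamma e^{-\sigma}d\sigma\ m(db),\qquad0<\sigma<\lambda s_0\tau .
\end{equation}
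In particular $\E\tau^{\gamma'}<\infty$ for $0<\gamma'<\gamma$.

Under (H3), Laplace's method shows that the density of $\tau$, which is $(1+r)\av{e^{-\lambda s\tau}}$, equals $\exp(-(\Lambda+o(1))\tau^\alpha)$ as $\tau\to\infty$. Hence
\begin{equation}\label{eq:expmom}
\E\,e^{\Lambda'\tau^\alpha}<\infty\qquad\text{for }\Lambda'<\Lambda .
\end{equation}
In this case, $\Pi$ denotes a Borel nearest point projection onto $F$. For given points $b_l$, the concave function $\sum p_l^\alpha$ is smallest at an extreme point of the set of admissible weights, where at most $n$ weights are nonzero. By compactness, the minimum defining $\Psi$ is attained and $\Psi$ is lower semicontinuous.

To treat both theorems together, we set
\[
\Delta(t)=\kappa\ln t\ \text{ for Theorem \ref{thm:log}},\qquad\Delta(t)=(\Gamma-\eps_0)t^\alpha\ \text{ for Theorem \ref{thm:power}},
\]
where $\Gamma=\Lambda\theta^\alpha\Psi(a)$ and $\eps_0\in(0,\Gamma)$ is arbitrary. We refer to these two settings as the cases (H2) and (H3). To a finite family of runs we associate
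\begin{equation}\label{eq:LTb}
L=\sum_l\zeta_l,\qquad T=\sum_l\tau_l,\qquad b=\sum_l\frac{\tau_l}T\,\Pi v_l .
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{prop:up}
There is $\eta>0$ such that $\varphi(t,x)\le Ce^{-\Delta(t)}$ for $t\ge1$ and $|x-tw|\le\eta t$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:up}}]
We take $\eta$ small, then $\delta$ small, then $t$ large. Call a run \emph{long} if $\tau>\delta t$. Let $\mathcal E$ be the event that, for all $j\le3t$,
\[
\Big|\sum_{l\le j}\zeta_l\one_{\tau_l\le\delta t}-j\zeta_*\Big|\le\eta t\qquad\text{and}\qquad\sigma(\zeta_j)\le\frac t{\ln t}.
\]

\medskip\noindent{\bf\# Step 1: given $\eta$, one has $\Prob(\mathcal E^c)\le e^{-\Delta(t)}$ if $\delta$ is small.}
This is the usual Fuk-Nagaev truncation. The second condition fails with probability at most $3te^{-t/\ln t}$. Let $X$ be a coordinate of $\zeta\one_{\tau\le\delta t}$. Since $\E[\zeta\one_{\tau\le\delta t}]\to\zeta_*$, it is enough to estimate the probability that one of the first $3t$ partial sums of $X-\E X$ exceeds $y=c\eta t$ in modulus.

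In the case (H2), fix $1<\gamma'<\min(\gamma,2)$. The summands are bounded by $\mathsf b=C\delta t$, and their total variance is $\mathsf v\le Ct^{3-\gamma'}$. Bennett's maximal inequality bounds the probability by
\[
2\Big(\frac{3\mathsf v}{\mathsf by}\Big)^{y/\mathsf b}\le C_{\eta,\delta}\,t^{-c(\gamma'-1)\eta/\delta}.
\]
In the case (H3), take $\vartheta=c(\delta t)^{\alpha-1}$, so that $\vartheta|X|\le\Lambda\tau^\alpha/2$. By \eqref{eq:expmom}, $\E e^{\pm\vartheta(X-\E X)}\le e^{C\vartheta^2}$. Doob's inequality gives the bound $2e^{-\vartheta y+C\vartheta^2t}\le\exp(-c\eta\delta^{\alpha-1}t^\alpha)$. In both cases the claim follows.

\medskip\noindent{\bf\# Step 2: stopping after a long run.}
In this step, the constants in front of $\eta$ do not depend on $\eta$ or $\delta$. Let $U$ be the set of points at distance at most $3\eta t$ from the half-line $\R_+\zeta_*$. By \eqref{eq:mean}, $z\notin U$ when $\eta$ is small. Let $j_*$ be the first index $j$ such that either $z-S_j$ has negative time, or the run $\zeta_j$ is long and $z-S_j\in U$. We use \eqref{eq:stop}, and examine the event $\mathcal E\cap\{\varphi(z-S_{j_*})>0\}$.

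On this event $j_*\le3t$. Indeed, $\sigma(S_j)$ increases with $j$, and $\sigma(S_{\lfloor3t\rfloor})\ge2t>\sigma(z)+C$.

Next, $\zeta_{j_*}$ is long and $z-S_{j_*}\in U$. Otherwise $z-S_{j_*}\in Q\subset U$ and $\zeta_{j_*}$ is not long. Let $j<j_*$ be the index of the last long run, with $j=0$ if there is none. Then $z-S_j$ is within $2\eta t+C$ of $(j_*-j)\zeta_*$, so it belongs to $U$. This contradicts the definition of $j_*$ if $j\ge1$, and the fact that $z\notin U$ if $j=0$.

Since $Y(\zeta_*)>0$, every $z'\in U$ satisfies $Y(z')\ge\eta t$ or $|z'|\le C\eta t$. In the first case $\varphi(z')\le e^{-\eta t}$, which is negligible. We may thus assume that $|S_{j_*}-t\hat w|\le C\eta t$. The first $j_*$ runs last at most $t+1$, so the number $i$ of long runs among them is at most $2/\delta$. Define $L,T,b$ from these long runs by \eqref{eq:LTb}. Then
\[
|L+j_*\zeta_*-t\hat w|\le C\eta t .
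\]
As $\sigma(L)=o(t)$, applying $\sigma$ gives $|j_*-t|\le C\eta t$, and then $|L-\theta t\hat a|\le C\eta t$. The long runs have $s(v_l)\le1/(\lambda\delta\ln t)$, so $L=T\hat b+o(t)$. They therefore belong to the event
\[
\mathcal A_i=\Big\{\tau_l>\delta t\text{ and }\sigma(\zeta_l)\le\frac t{\ln t}\text{ for all }l\le i,\quad|T-\theta t|\le C\eta t,\quad|b-a|\le C\eta\Big\}.
\]
The last run is long, and there are at most $(2t)^{i-1}$ choices for the indices of the other long runs. Hence
\begin{equation}\label{eq:decomp}
\varphi(z)\le Ce^{-\Delta(t)}+\sum_{1\le i\le2/\delta}(2t)^{i-1}P_i,\qquad P_i=\sum_{t/2\le N\le2t}\E\big[\varphi(z-L-S_N);\ \mathcal A_i\big],
\end{equation}
where now $S_N$ is independent of the $i$ runs that form $L$.

\medskip\noindent{\bf\# Step 3: the case (H3).}
On $\mathcal A_i$ we have $\sum\tau_l^\alpha\ge T^\alpha\Psi(b)$. By lower semicontinuity, we can choose $\Lambda'<\Lambda$ and $\eta$ such that $\Lambda'\sum\tau_l^\alpha\ge(\Gamma-\eps_0/2)t^\alpha$ on $\mathcal A_i$. Markov's inequality and \eqref{eq:expmom} give $P_i\le Ct\,e^{-(\Gamma-\eps_0/2)t^\alpha}$. We conclude by \eqref{eq:decomp}.

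\medskip\noindent{\bf\# Step 4: the case (H2).}
Choose $\eta$ so small that $b\in\mathcal U\setminus F_{k-1}$ on $\mathcal A_i$. As $b\in F_i$, only the terms with $i\ge k$ remain. By \eqref{eq:bar} and \eqref{eq:gauss},
\begin{equation}\label{eq:Pi}
P_i\le Ce^{-ct}+C\|\varphi\|_{L^1}\,t^{-\frac{n+1}2}\sup_{\xi\in\R^{1+n}}\sum_N\E\Big[e^{-|\xi-\overline S_N-L|/\sqrt t};\ \mathcal A_i\Big].
\end{equation}
Write $\sigma_l=\sigma(\zeta_l)$. On $\mathcal A_i$, assumption (H2) gives $|L-T\hat b|\le C\sqrt t\sum_l\sqrt{\sigma_l}$. Substitute $\tau_l=Tp_l$ in \eqref{eq:long}. On $\mathcal A_i$, the law of $(T,b,\sigma_1,\dots,\sigma_i)$ is then at most
\[
Ct^{-i\gamma-1}\,dT\ m_i(db)\prod_le^{-\sigma_l/2}d\sigma_l .
\]
For $\xi'=(t',x')$, since $\sigma(\hat b)=0$,
\[
|\xi'-T\hat b|\ge c\big(|\sigma(\xi')|+|t'-T|+|x'-Tb|\big).
\]
We now integrate $e^{-|\xi'-L|/\sqrt t}$. The integrals in $\sigma_l$ converge. The integral in $b\in\mathcal U$ contributes $Ct^{-d/2}$, by Definition \ref{def:dim} and because $T\ge ct$. The integral in $T$ contributes $C\sqrt t$. Thus
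\[
\E\Big[e^{-|\xi'-L|/\sqrt t};\ \mathcal A_i\Big]\le Ct^{-i\gamma-\frac{1+d}2}\,e^{-c|\sigma(\xi')|/\sqrt t}.
\]
We apply this with $\xi'=\xi-\overline S_N$. The walk $\sigma(\overline S_N)$ has positive steps, so its mean number of visits to any unit interval is bounded. The sum over $N$ therefore contributes $C\sqrt t$. Returning to \eqref{eq:Pi},
\[
t^{i-1}P_i\le Ct^{\,i-1-\frac{n+1}2-i\gamma-\frac d2}=Ct^{-\frac{n+3+d}2-i(\gamma-1)}\le Ct^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Let $t_R=R+\Delta(R)/(\lambda c^*)$, so that $Y(t_R,Rw)=\Delta(R)$.

\begin{prop}\label{prop:low}
For large $R$ and $|z-(t_R,Rw)|\le1$, we have $\rho(z)\ge c$ in the case (H2), and $\rho(z)\ge e^{-2\eps_0R^\alpha}$ in the case (H3).
\end{prop}

\begin{proof}[{\bf Proof of Proposition \ref{prop:low}}]
Write $z=(t,x)$. Then $z=t\hat w+O(\Delta(t))$ and $Y(z)\le\Delta(t)+C$. In the case (H3), let $a=\sum_{l\le k}p_lb_l$ be a representation that realizes $\Psi(a)$, with all $p_l>0$. This defines $k$ in that case.

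We keep in \eqref{eq:super} a family of paths along which the saturation term is bounded. Let $\eps_1$ be small. Choose an integer $N\in[t,t+\sqrt t]$, and put $j=N+k$. Choose $k$ indices in $(j-\eps_1t,j]$, one of which is $j$. We call the corresponding runs \emph{long} and define $L,T,b$ from them. The other $N$ runs are called \emph{ordinary}. In this proof, $S_i$, $\overline S_i$ and $J_i$ refer to the ordinary runs only.

\medskip\noindent{\bf\# Step 1: the ordinary runs.}
Let $\mathcal V=\operatorname{span}\{\hat v:v\in F\}$ in the case (H2) with $\gamma\le2$, and $\mathcal V=\{0\}$ otherwise. Then $\dist(\zeta,\mathcal V)$ has a finite second moment. In the first situation, this is because it is at most $C\tau\sqrt s$, and $\E[\tau^2s]=C\av{s^{-2}}$. We require that
\begin{equation}\label{eq:ord}
|\overline S_i-i\zeta_*|\le C_1+\eps_1i\ \text{ for }i\le N,\qquad\dist(\overline S_N-N\zeta_*,\mathcal V)\le C_1\sqrt t,\qquad J_N\ge c_0N .
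\end{equation}
By the strong law of large numbers, Chebyshev's inequality and \eqref{eq:bar}, this event has probability at least $1/2$ when $C_1$ and $t$ are large. It implies
\begin{equation}\label{eq:lln}
|S_i-i\zeta_*|\le C_1+2\eps_1i\qquad\text{for }i\le N .
\end{equation}

\medskip\noindent{\bf\# Step 2: the long runs in the case (H2).}
Let $\Xi$ be the orthogonal projection of $\overline S_N-N\zeta_*$ onto $\mathcal V$. Then $|\Xi|\le2\eps_1t$, and we can write $\theta t\hat a-\Xi=T_*\hat b_*$, where $b_*$ lies in the affine hull of $F$, $|b_*-a|\le C\eps_1$ and $|T_*-\theta t|\le2\eps_1t$. For small $\eps_1$ we have $b_*\in\mathcal U\cap F_k$. Indeed $b_*=a$ if $\gamma>2$, and otherwise we use the additional assumption of Theorem \ref{thm:log}. By \eqref{eq:mean} and \eqref{eq:ord}, $z-\overline S_N=T_*\hat b_*+O(\sqrt t)$. We require that
\[
\sigma(\zeta_l)\le1\ \text{ for each long run},\qquad|T-T_*|\le\sqrt t,\qquad|b-b_*|\le t^{-1/2}.
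\]
Since $a\notin F_{k-1}$, the weights in any representation of such a point $b$ by $k$ points of $F$ are bounded below. Hence $\tau_l\ge\delta_0t$ for each long run, with $\delta_0>0$ independent of $\eps_1$. By \eqref{eq:long} and Definition \ref{def:dim}, the conditional probability of our requirement is at least $ct^{-k\gamma-1}\,t^{1/2}\,t^{-d/2}$.

When it holds, $z-L-\overline S_N=O(\sqrt t)$. We have imposed no condition on $S_N-\overline S_N$. By \eqref{eq:gauss}, the average of $\varphi_1(z-L-S_N)$ over this variable is at least $ct^{-(n+1)/2}$. If $\mathcal G$ denotes the event on which all the requirements hold, then
\begin{equation}\label{eq:G2}
\E\big[\varphi_1(z-L-S_N);\ \mathcal G\big]\ge ct^{-k\gamma-\frac{n+2+d}2}.
\end{equation}

\medskip\noindent{\bf\# Step 3: the long runs in the case (H3).}
Let $y_*$ realize the minimum defining $\Lambda$. For the $l$-th long run, we require that
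\[
\theta p_lt\le\tau_l\le\theta p_lt+1,\qquad|v_l-b_l|<y_*(\theta p_lt)^{\alpha-1}.
\]
By (H3), these $k$ conditions hold with probability at least $e^{-(\Gamma+o(1))t^\alpha}$. Together with \eqref{eq:ord}, they define the event $\mathcal G$. On it, $z-L-\overline S_N=O(t^\alpha+\sqrt t)$. Since $2\alpha-1<\alpha$, estimate \eqref{eq:gauss} gives
\begin{equation}\label{eq:G3}
\E\big[\varphi_1(z-L-S_N);\ \mathcal G\big]\ge e^{-(\Gamma+o(1))t^\alpha}.
\end{equation}
Here too $\tau_l\ge\delta_0t$, with $\delta_0$ independent of $\eps_1$.

\medskip\noindent{\bf\# Step 4: $I_j\le C$ on $\mathcal G\cap\{\varphi_1(z-L-S_N)>0\}$.}
Consider first the segment of index $i\le j-\eps_1t$ of the broken line. It is ordinary, and so are all the previous ones. If $\eps_1$ is small, \eqref{eq:lln} shows that its points $z'=(t',x')$ satisfy
\[
|z-z'|\le C(1+i),\qquad Y(z')\le\Delta(t)+C-\theta i/2 .
\]
If $i\le\eta_1t$, with $\eta_1$ small, then $t'\ge t/2$ and Proposition \ref{prop:up} applies at $z'$. As $\Delta(t)-\Delta(t')=o(1)(t-t')$, it gives $\rho(z')\le Ce^{-\theta i/4}$. If $i>\eta_1t$, the same bound follows from $\rho\le C_0e^Y$ and $\Delta(t)=o(t)$. These segments contribute at most $C\sum_i(1+i)e^{-\theta i/4}$ to $I_j$.

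We follow the rest of the line forward in time. It starts in the support of $\varphi_1$, where $Y\le C$, and its first run is long. Along a long run we have $\lambda s\le1/2$, so $Y$ decreases at rate at least $1/2$. Using $\rho\le C_0e^Y$, we see that the first run contributes at most $C$, and that it ends in $\{Y\le C-\delta_0t/2\}$. The other long runs decrease $Y$. There are at most $\eps_1t$ ordinary runs in this part, and by \eqref{eq:lln} they raise $Y$ by at most $C\eps_1t$ for large $t$, with $C$ independent of $\eps_1$. For small $\eps_1$, we thus have $Y\le-\delta_0t/4$ after the first run. The remaining contribution is at most $Cte^{-\delta_0t/4}$.

\medskip\noindent{\bf\# Step 5: conclusion.}
Recall that $\rho=e^Y\varphi$, $Y(z)=\Delta(R)+O(1)$ and $t\sim R$. In the case (H3), the result follows from \eqref{eq:super}, \eqref{eq:G3} and Step 4, with a single choice of indices.

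In the case (H2), the ordinary runs last less than $\delta_0t$ on $\mathcal G$, by \eqref{eq:lln}. For a given $N$, different choices of indices therefore give disjoint events. There are at least $ct^{k-1}$ such choices, and at least $c\sqrt t$ values of $N$. By \eqref{eq:super}, \eqref{eq:G2} and Step 4,
\[
\varphi(z)\ge ct^{\,k-\frac12-k\gamma-\frac{n+2+d}2}=ct^{-\kappa}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:log} and \ref{thm:power}}

It remains to see how fast a small population saturates.

\begin{lem}\label{lem:growth}
Let $t\ge1$ and $y\in(0,1)$, and suppose that $\rho\ge y$ on the unit ball of $\R^{1+n}$ centred at $(t,x)$. Then $t^+_\eps(x)\le t+C|\ln y|+C_\eps$, where $C$ depends only on $M$ and $r$.
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:growth}}]
Equation \eqref{eq:u} can be written as
\[
\partial_tu+v\cdot\nabla_xu+(1+r)u=(1+r)\rho+r(1-\rho)u .
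\]
The right-hand side is nondecreasing in $u$ and $\rho$ on $[0,1]$, so the comparison principle holds. A solution multiplied by a constant in $[0,1]$ is a subsolution.

Let $\underline u$ be the solution with datum $\frac14\one_{B(0,1/2)}$. By \eqref{eq:BC} at the origin and translation invariance, the macroscopic density issued from $\frac14\one_{B(0,1/4)}$ tends to $1$ at every point. Comparing with its translates, we get $\av{\underline u}\to1$ locally uniformly in $x$. Integrating \eqref{eq:u} along characteristics, we get $\underline u\to1$ locally uniformly in $x$ and uniformly in $v$. In particular, $\underline u(t_0)\ge\frac12\one_{B(0,1/2)}$ for some $t_0$.

The hypothesis and \eqref{eq:u} give $u(t)\ge cy\one_{B(x,1/2)}$. By comparison with multiples of $\underline u$, this lower bound doubles in each time $t_0$ until it reaches $1/4$. From then on, $u$ lies above a translate of $\underline u$.
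\end{proof}

Let $C_2$ be large, depending on $\eps$. For $t\le R-C_2$ we have $\rho(t,Rw)\le C_0e^{\lambda c^*(t-R)}<\eps$. For $R-C_2\le t\le t_R-C_2$ and large $R$, Proposition \ref{prop:up} gives
\[
\rho(t,Rw)\le Ce^{\Delta(R)-\lambda c^*C_2-\Delta(t)}<\eps .
\]
Hence $t^-_\eps(Rw)\ge t_R-C_2$.

In the other direction, we combine Proposition \ref{prop:low} and Lemma \ref{lem:growth}. In the case (H2) we get $t^+_\eps(Rw)\le t_R+C_\eps$, which proves Theorem \ref{thm:log}. In the case (H3) we get $t^+_\eps(Rw)\le t_R+C\eps_0R^\alpha+C_\eps$, with $C$ independent of $\eps_0$. Since $\eps_0$ is arbitrary, Theorem \ref{thm:power} follows.\qed

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Write $v=(v_1,v')$, view $K$ as a subset of $\R^{n-1}$, and take $e=(1,0,\dots,0)$ and $\nu=\alpha/(1-\alpha)$. Let $\phi\ge0$ be a smooth function on $\R^{n-1}$ that vanishes exactly on $K$. Let $\chi\ge0$ be smooth, compactly supported, and equal to $1$ near $\{0\}\times K$. Take $M$ proportional to
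\[
\chi(v)\exp\big(-(-v_1-\phi(v'))^{-\nu}\big)\,\one_{v_1<-\phi(v')} .
\]
This function is smooth, and its contact set is $\{0\}\times K$. It satisfies (H3) with $\beta=1$, because $\phi=O(\dist(\cdot,K)^2)$ near $K$. A translation makes its mean zero.

If $F$ is not convex, choose $a=\sum p_lb_l\in\conv F\setminus F$, with $b_l\in F$. Choose $\Gamma'$ and $\eps_0$ such that $\Lambda\theta^\alpha<\Gamma'<\Lambda\theta^\alpha\Psi(a)-\eps_0$, and set $R=t-\Gamma't^\alpha/(\lambda c^*)$. By Theorem \ref{thm:power}, the points $Rw(b_l)$ belong to $\{\rho(t,\cdot)\ge1/2\}$ for large $t$. By Proposition \ref{prop:up}, this set avoids a ball of radius $ct^\alpha$ centred at their barycentre $Rw(a)$. It is therefore at Hausdorff distance at least $ct^\alpha/2$ from every convex set.
\end{proof}

\subsection{Examples}\label{sec:ex}

In each example we assume that $r>r_c(e)$.

\begin{example}[The ball]
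Let $M$ be uniform on the unit ball of $\R^n$, with $n\ge4$. Then $s/2$ has a symmetric Beta law of parameter $(n+1)/2$. Hence $\av{s^{-1}}=\frac n{n-1}$, $\av{s^{-2}}=\frac n{n-3}$ and $r_c=\frac{n+1}{n(n-3)}$. The contact set is a point, and (H2) holds with $\gamma=(n-1)/2$. With $k=1$ and $d=0$ we find $\kappa=n$, instead of G\"artner's value $(n+2)/2$. In each direction, the front is at
\[
|x|=\Big(1-\frac{n-1}{n(1+r)}\Big)t-\frac{n-1}{1+r}\ln t+O(1).
\]
\end{example}

\begin{example}[The solid torus]\label{ex:torus}
Let $n=3$, $e=(0,0,1)$, and let $M$ be proportional to
\[
\Big(1-\big(\sqrt{v_1^2+v_2^2}-2\big)^2-v_3^2\Big)_+^2 .
\]
Then $F$ is a circle. Assumption (H2) holds with $\gamma=5/2$, with $m$ uniform, and with $\Pi$ preserving the azimuth. Conditioning on everything except the point of largest weight gives $m_j(B(b,h))\le C_jh$. So the points of $F$ have $k=1$, $d=1$ and $\kappa=5$.

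Any representation of a point of the open disc involves two distinct points with positive weights. Their chord is transverse to the circle, so the map $(p,b_1,\dots,b_j)\mapsto\sum p_lb_l$ is a submersion there. By compactness, each $m_j$ has a locally bounded density in the open disc, and that of $m_2$ is locally bounded below. These points have $k=2$, $d=2$ and $\kappa=7$.
\end{example}

\begin{example}[Several points of tangency]
Let $V$ be the closure of a smooth domain, and let $M$ be comparable to $\dist(\cdot,\partial V)^g$ on $V$, with $g\ge0$. Suppose that $F$ is a finite, affinely independent set, at whose points the principal curvatures of $\partial V$ are positive. Then (H2) holds with $\gamma=g+(n-1)/2$, and we assume that $\gamma>2$. The face of $W$ is a simplex. Each $m_j$ is a mixture of Dirichlet laws with integer parameters on the faces of $\conv F$. On the relative interior of a face with $k$ vertices, we therefore have $d=k-1$ and
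\[
\kappa=\frac{n+2}2+k\Big(\gamma-\frac12\Big).
\]
The front is most advanced at the vertices, then along the edges, and so on.
\end{example}

\begin{example}[Prisms]
Let $\Omega\subset\R^{n-1}$ be any nonempty bounded open set with centroid $0$. Let $M$ be proportional to $(1-v_1^2)_+^\gamma\one_\Omega(v')$, with $\gamma>1$, and let $e=(1,0,\dots,0)$. Then $F=\{1\}\times\overline\Omega$, and all the $m_j$ have bounded densities. The density of $m_k$ is locally bounded below on the open set of convex combinations of $k$ points of $\{1\}\times\Omega$. Thus Theorem \ref{thm:log} applies with $d=n-1$ on a dense open subset of $\conv F$ that contains $\{1\}\times\Omega$, and gives
\[
\kappa=n+1+(\gamma-1)\,k(a).
\]
At the logarithmic scale, the front consists of terraces separated by steps of height $\frac{\gamma-1}\lambda\ln t$. The leading terrace is a copy of $\Omega$.
\end{example}

\end{document}
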